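# Minimal local systems as bundles: a short proof of the rational classification of diffeological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuribayashi proved that minimal local systems model the homotopy category of fibrewise rational diffeological spaces of finite type, with arbitrary fundamental groups. We give a short proof that uses only textbook simplicial homotopy theory and Sullivan's theory for simply connected spaces. Minimal local systems are bundles of minimal Sullivan algebras. Full faithfulness is therefore a comparison of two bundles of mapping spaces, and essential surjectivity is a reduction of structure group. The passage to diffeological spaces follows from an explicit description of the plots of Kihara's simplices.

## 1. The theorem

### Definitions

A *cdga* is a non-negatively graded commutative differential algebra over $\mathbb Q$. Let $A_n$ be the cdga of polynomial forms on the $n$-simplex, and put $A(X)=\operatorname{Hom}(X,A_\bullet)$. A superscript $+$ denotes the part of positive degree. A *minimal algebra* is a cdga $M=(\Lambda Z,d)$ with $Z=Z^{\ge2}$ finite-dimensional in each degree and $dZ\subset\Lambda^{\ge2}Z$.

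A *local system* $E$ on a simplicial set $K$ is a presheaf $\sigma\mapsto E_\sigma$ of cdgas on the category of simplices of $K$. An example is $A_\sigma=A_{\dim\sigma}$. Our local systems come with a map $A\to E$, and morphisms respect it. The pullback along $u:L\to K$ is written $E^u$, and likewise for simplicial sets over $K$.

Following [GHT] and [Ku, §3.1], we call $E$ *minimal* (1-connected and of finite type) if:

- **(M1)** Sections of $E^\sigma$ over $\partial\Delta[n]$ extend over $\Delta[n]$ for each $\sigma\in K_n$, and all structure maps $E_\tau\to E_\sigma$ are quasi-isomorphisms.
- **(M2)** $E\cong(A\otimes_{A^0}\Lambda Y,\ \sum_{i\ge0}D_i)$, where $Y$ is a graded $A^0$-module and $D_i$ raises the degree in $A$ by $i$. Moreover, there is a minimal algebra $M$ such that $(\Lambda Y,D_0)^\sigma\cong A^0\otimes M$ as differential graded $A^0$-algebras for each $\sigma$.

Two morphisms $E'\to E$ are *homotopic* if they are the ends of a morphism $E'\to E\otimes\Lambda(t,dt)$. The *realization* $\langle E\rangle\to K$ has as $n$-simplices the pairs $(\sigma\in K_n,\ E^\sigma\to A)$. Realization commutes with pullback.

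The objects of the category $\mathcal M_{\mathbb Q}$ are the pairs $(E,K)$, where $K=K(\pi,1)$ is the nerve of a group and $E$ is minimal on $K$. A morphism $(E,K)\to(E',K')$ is a pair $(u:K\to K',\ \varphi:E'^u\to E)$. In $\mathrm{Ho}(\mathcal M_{\mathbb Q})$ we identify morphisms that have the same $u$ and homotopic $\varphi$. (Since homotopies must fix $u$, the notation $K(\pi,1)$ in [Ku] has to be read as this standard complex. Sections 3 and 4 apply to any connected base.)

Let $S^D$ be Kihara's smooth singular complex, recalled in §6. The category $\mathrm{Ho}(\mathsf{Diff}_*)$ is obtained from pointed diffeological spaces by inverting the maps that $S^D$ sends to weak equivalences.

A connected Kan complex $X$ is *fibrewise rational of finite type* if $H_i(\widetilde X;\mathbb Z)$ is a finite-dimensional $\mathbb Q$-vector space for every $i\ge2$, where $\widetilde X$ is the universal cover. A diffeological space $V$ has this property if $S^DV$ does. The prefix $\mathrm{fib}\mathbb Q$ denotes the corresponding full subcategories.

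**Theorem** (Kuribayashi [Ku, Theorem 1.2]). *There is an equivalence of categories*
$$\mathrm{Ho}(\mathcal M_{\mathbb Q})\simeq \mathrm{fib}\mathbb Q\text{-}\mathrm{Ho}(\mathsf{Diff}_*).$$

### Previous work

The only proof I know is Kuribayashi's. It combines two substantial theories.

The first is that of Gómez-Tato, Halperin and Tanré [GHT]. They construct minimal models of local systems (Theorem 3.12), develop their homotopy theory (§4), and set up an adjunction with fibrewise forms (Theorem 5.4). This leads to the localization and classification theorems 5.10 and 5.11, which Kuribayashi quotes.

The second is Kihara's model structure on diffeological spaces [K1] and its Quillen equivalence with simplicial sets [K2, Theorem 1.5]. These rest on smooth deformation retractions of simplices and on a smooth singular homology theory. Clough [C] treats Kihara's simplices by $\infty$-topos methods.

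There are also equivariant models of non-simply connected spaces, for example [BS]. They concern different algebraic categories; see [Mo] for a comparison in an example.

### What is new

The contribution is a proof of the full theorem that **quotes no result of [Ku], [GHT], [K1] or [K2]**.

- We never construct minimal models of local systems, prove a lifting theorem for them, or introduce fibrewise forms. The two bundle arguments of §4 replace all of this.
- We need no model structure on diffeological spaces. A divisibility criterion for plots (Lemma 6) shows that open stars are smoothly contractible, and this suffices.

Several ideas are borrowed. The equation $df=f\omega$ in Lemma 1 is the one used for uniqueness of minimal models in [GHT, Lemma 3.9], and I claim no novelty for the local facts in §3. Modelling self-equivalences by automorphisms of a minimal algebra is Sullivan's idea [Su]; see also [BZ]. Reduction of structure group is classical [Ma], as is comparison through an open cover [Mc].

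## 2. Classical input

For a minimal algebra $M$ and a cdga $B$, put
$$\operatorname{Map}(M,B)_n=\operatorname{Hom}(M,A_n\otimes B)=\operatorname{Hom}_{A_n}(A_n\otimes M,A_n\otimes B),\qquad \langle M\rangle=\operatorname{Map}(M,\mathbb Q).$$
We use the following standard facts; see [BG] and [FHT, §§10, 12, 17].

- **(S1)** $H(A_n)=\mathbb Q$. The functor $A(-)$ takes injections to surjections and weak equivalences to quasi-isomorphisms.
- **(S2)** $\operatorname{Map}(M,-)$ takes surjections to Kan fibrations and quasi-isomorphisms to weak equivalences. In particular, maps from $M$ lift through surjective quasi-isomorphisms.
- **(S3)** A quasi-isomorphism between minimal algebras is an isomorphism.
- **(S4)** The unit $M\to A(\langle M\rangle)$ is a quasi-isomorphism. Up to homotopy equivalence, the complexes $\langle M\rangle$ are exactly the simply connected rational Kan complexes of finite type.

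They have a well-known consequence.

- **(S5)** Realization $\operatorname{Map}(M',M)\to\operatorname{Map}(\langle M\rangle,\langle M'\rangle)$ is a weak equivalence.

Indeed, this map is $\operatorname{Hom}(M',-)$ applied to $A_\bullet\otimes M\to A(\Delta[\bullet]\times\langle M\rangle)$. By (S1) and (S4), the latter is a levelwise quasi-isomorphism of simplicial cdgas with surjective matching maps, that is, of Reedy fibrant objects. By (S2), $\operatorname{Hom}(M',-)$ takes Reedy trivial fibrations to trivial Kan fibrations. Ken Brown's lemma [H, 1.1.12] now gives (S5).

We also use basic simplicial homotopy theory [GJ, Ma], in particular two observations. A map over $K$ is a Kan fibration if its pullback to each simplex of $K$ is one. A map between Kan fibrations over $K$ is a weak equivalence if it is one on each fibre.

## 3. Minimal local systems are bundles

**Lemma 1.** *Let $B=(A_n\otimes\Lambda Z,D)$ be a cdga under $A_n$, with $Z=Z^{\ge2}$ of finite type and $DZ\subset A_n^+B+A_n\otimes\Lambda^{\ge2}Z$. Let $M=(\Lambda W,d)$ be a minimal algebra. If a map $\phi:A_n\otimes M\to B$ under $A_n$ becomes an isomorphism on evaluation at one vertex of the simplex, then $\phi$ is an isomorphism.*

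*Proof.* The subalgebras $B_k=A_n\otimes\Lambda Z^{\le k}$ are stable under $D$, and $\phi(W^k)\subset B_k$. Write bases of $W^k$ and $Z^k$ as columns $w$ and $z$. Modulo $B_{k-1}$ we have
$$\phi(w)\equiv Cz,\qquad Dz\equiv\omega z,$$
where $C$ is a matrix of polynomials and $\omega$ is a matrix of polynomial 1-forms. By hypothesis, $C$ is square and is invertible at a vertex.

Since $dw$ has entries in $\Lambda W^{\le k-1}$, we get $0\equiv D\phi(w)\equiv(dC+C\omega)z$. Thus $dC=-C\omega$, and
$$d(\det C)=\operatorname{tr}(\operatorname{adj}(C)\,dC)=-\det C\cdot\operatorname{tr}\omega .$$
A nonzero polynomial that divides all its partial derivatives is constant. Hence $C$ is invertible over $A_n^0$.

By induction on $k$, the image of $\phi$ contains every $B_k$. In each degree, $\phi$ is therefore a surjection between free $A_n^0$-modules of the same finite rank, so it is bijective. ∎

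Call a local system $E$ a *bundle with fibre* $B$ if $E^\sigma\cong A\otimes B$ for every simplex $\sigma$.

**Proposition 2.** *A local system is minimal if and only if it is a bundle whose fibre is a minimal algebra.*

*Proof.* Let $E$ be minimal, let $\sigma\in K_n$, and let $v$ be a vertex of $\sigma$. By (M2), $E^\sigma\cong A\otimes\Lambda Z$ as a graded $A$-algebra, $E_\sigma$ has the form required in Lemma 1, and $E_v=M$. The surjection $E_\sigma\to M$ is a quasi-isomorphism by (M1), so it has a section by (S2).

This section extends to a morphism $A\otimes M\to E^\sigma$. On the top simplex it is an isomorphism by Lemma 1. On any other simplex it is obtained from this isomorphism by applying $A_m\otimes_{A_n}-$. So $E$ is a bundle.

Conversely, let $E$ be a bundle with minimal fibre $M=(\Lambda Z,d)$. Condition (M1) follows from (S1). For (M2), put $J=A^+E+E^+E^+$ and $Y=E^+/J$. In a trivialization,
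$$J=(A^+\otimes\Lambda Z)\oplus(A^0\otimes\Lambda^{\ge2}Z),\qquad Y=A^0\otimes Z.$$

We construct an $A^0$-linear splitting $Y\to E^+$ by induction over the skeleta of $K$. Over the boundary of a trivialized simplex, a splitting has the form $z\mapsto z+j(z)$, where $j$ is any degree-preserving linear map from $Z$ to the sections of $J$. It extends over the simplex because $A_n\to A(\partial\Delta[n])$ is surjective.

The resulting map of graded algebras $A\otimes_{A^0}\Lambda Y\to E$ is locally $z\mapsto z+j(z)$. It is an isomorphism because $j(z)$ involves only generators of lower degree than $z$. The differential of $E$ preserves the ideals $A^{\ge p}E$, so it has the form $\sum_{i\ge0}D_i$. Finally, $(\Lambda Y,D_0)\cong E/A^+E$, which is locally $A^0\otimes M$. ∎

In particular, if $E$ is minimal with fibre $M$, then $\langle E\rangle^\sigma\cong\Delta[n]\times\langle M\rangle$. Hence $\langle E\rangle\to K$ is a Kan fibration with fibre $\langle M\rangle$.

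## 4. Realization over a fixed base

Let $K$ be a connected simplicial set.

**Proposition 3.** *For minimal $E,E'$ on $K$, realization gives a bijection between homotopy classes of morphisms $E'\to E$ and homotopy classes over $K$ of maps $\langle E\rangle\to\langle E'\rangle$.*

*Proof.* Let $M,M'$ be the fibres. For any bundle $N$ with fibre $B$, let $\mathcal H(N)\to K$ have as simplices the pairs $(\sigma,\ E'^\sigma\to N^\sigma)$. Its sections are the morphisms $E'\to N$. Over an $n$-simplex it is $\Delta[n]\times\operatorname{Map}(M',B)$, so it is a Kan fibration.

Consider the maps
$$\mathcal H(E)\longrightarrow\mathcal H(E\otimes\Lambda(t,dt))\longrightarrow\mathcal H(E\times E)=\mathcal H(E)\times_K\mathcal H(E).$$
By (S2), applied over each simplex, the first is a weak equivalence and the second is a Kan fibration. They therefore form a path object for the fibrant object $\mathcal H(E)$ of $\mathsf{sSet}/K$. Homotopy from a cofibrant to a fibrant object can be tested with any path object [H, 1.2.6]. So two morphisms $E'\to E$ are homotopic exactly when they are homotopic as sections of $\mathcal H(E)$.

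Next let $\mathcal T\to K$ have as simplices the pairs consisting of $\sigma\in K_n$ and a map $\langle E\rangle^\sigma\to\langle E'\rangle^\sigma$ over $\Delta[n]$. This is the exponential object in $\mathsf{sSet}/K$. Its sections, and their homotopies, are the maps $\langle E\rangle\to\langle E'\rangle$ over $K$, and their homotopies over $K$. Over an $n$-simplex it is $\Delta[n]\times\operatorname{Map}(\langle M\rangle,\langle M'\rangle)$, so it too is a Kan fibration.

By (S5), realization $\mathcal H(E)\to\mathcal T$ is a weak equivalence on fibres. It is thus a weak equivalence of fibrant objects over $K$, and it induces a bijection on homotopy classes of sections. ∎

**Proposition 4.** *Let $X\to K$ be a Kan fibration whose fibres are simply connected, rational and of finite type. Then there are a minimal $E$ on $K$ and a weak equivalence $\langle E\rangle\to X$ over $K$.*

*Proof.* By (S4), the fibres $X_v$ are homotopy equivalent to $F=\langle M\rangle$ for some minimal algebra $M$.

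*The structure group.* Let $G_n=\operatorname{Aut}_{A_n}(A_n\otimes M)$. The simplicial group $G$ acts on $F$ by $gx=x\circ g^{-1}$. By Lemma 1, $G$ is a union of components of $\operatorname{Map}(M,M)$. By (S1), (S3) and (S4), an endomorphism of $M$ is invertible exactly when its realization is a homotopy equivalence. So (S5) shows that the action gives a weak equivalence
$$G\longrightarrow\operatorname{Eq}(F,F),\tag{1}$$
where $\operatorname{Eq}\subset\operatorname{Map}$ denotes the components of homotopy equivalences.

*Frames.* A simplex of the Kan fibration
$$K\times_{\operatorname{Map}(F,K)}\operatorname{Map}(F,X)\longrightarrow K$$
consists of $\sigma\in K_n$ and a map $f:\Delta[n]\times F\to X^\sigma$ over $\Delta[n]$. Call it a *frame* if $f$ is a weak equivalence. This can be tested over any one vertex, so the frames form a union of components $\mathrm{Fr}$. Thus $\mathrm{Fr}\to K$ is a Kan fibration with fibres $\operatorname{Eq}(F,X_v)$, and $G$ acts on it from the right by precomposition.

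Let $WG$ be a contractible Kan complex with a free right $G$-action [Ma, §21], and put $R=\mathrm{Fr}\times WG$. Then $R\to K$ is a Kan fibration, and the diagonal action of $G$ is free. The fibres $R_v$ are nonempty, and by (1) every orbit map $G\to R_v$ is a weak equivalence.

*Reduction.* Since the action is free, $R\to R/G$ is a surjective Kan fibration [Ma, §18]. It follows that $R/G\to K$ is a Kan fibration: a horn, being contractible, can be lifted to $R$ and filled there. The homotopy sequence of $G\to R_v\to R_v/G$ shows that the fibres $R_v/G$ are contractible. Hence $R/G\to K$ has a section. The preimage $R'\subset R$ of this section is a principal $G$-bundle over $K$.

For $\sigma\in K_n$, let $R'_\sigma$ be the $G_n$-torsor of simplices above $\sigma$, and define
$$E_\sigma=R'_\sigma\times_{G_n}(A_n\otimes M).$$
Any element of $R'_\sigma$ trivializes $E^\sigma$, so $E$ is minimal by Proposition 2. Its realization is $R'\times_GF$, where $[r,x]$ corresponds to the homomorphism $[r,b]\mapsto x(b)$.

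Evaluating frames gives a map $R'\times_GF\to X$ over $K$. On each fibre this map is a frame $F\to X_v$, so it is a weak equivalence. ∎

## 5. Varying the fundamental group

**Proposition 5.** *Realization is an equivalence $\mathrm{Ho}(\mathcal M_{\mathbb Q})\to\mathrm{fib}\mathbb Q\text{-}\mathrm{Ho}(\mathsf{sSet}_*)$.*

*Proof.* Let $E$ be minimal on $K=K(\pi,1)$, with fibre $M$. Since $A_n^{\ge2}=0$ for $n\le1$, the complex $\langle M\rangle$ has one vertex and one edge. Thus $\langle E\rangle$ is a Kan complex with one vertex, and $p:\langle E\rangle\to K$ is an isomorphism on $\pi_1$. The universal cover of $\langle E\rangle$ is equivalent to the fibre $\langle M\rangle$. So $\langle E\rangle$ is fibrewise rational of finite type.

Let $(E',K')$ be a second object, with projection $p'$. Maps into the nerve $K'$ correspond to functors from the fundamental groupoid, and homotopies correspond to natural transformations. Hence every $f:\langle E\rangle\to\langle E'\rangle$ satisfies $p'f=up$ for a unique $u:K\to K'$.

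A pointed homotopy projects to a natural transformation whose only component is the identity. It is therefore a homotopy over $K'$. Conversely, a homotopy over $K'$ is pointed, because the fibre has only one edge. Consequently
$$[\langle E\rangle,\langle E'\rangle]_*=\coprod_{u:K\to K'}[\langle E\rangle,\langle E'^u\rangle]_K .$$
By Proposition 3, realization identifies the morphisms $(E,K)\to(E',K')$ of $\mathrm{Ho}(\mathcal M_{\mathbb Q})$ with the right side. So the functor is well defined and fully faithful.

Now let $X$ be pointed and fibrewise rational of finite type. Choose a pointed map $X\to K(\pi_1X,1)$ inducing the identity on $\pi_1$. Factor it as a weak equivalence $X\to X'$ followed by a Kan fibration. The fibre is equivalent to $\widetilde X$, so Proposition 4 gives a weak equivalence $\langle E\rangle\to X'$. Since $X'$ is a connected Kan complex, this map is homotopic to a pointed one. ∎

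## 6. Diffeological spaces

Kihara's diffeology on the standard simplex $\Delta^n\subset\mathbb R^{n+1}$ is defined inductively. For $n\le1$ it is the subspace diffeology. For $n\ge2$, a map into $\Delta^n$ is a plot if it locally lifts to a plot through one of the maps
$$\varphi_i:\Delta^{n-1}\times[0,1)\to\Delta^n,\qquad\varphi_i(y,t)=(1-t)v_i+t\,d^i(y).$$
Here $v_i$ is the $i$th vertex and $d^i$ is the inclusion of the opposite face. One puts $S^D_nV=\mathsf{Diff}(\Delta^n,V)$. The left adjoint of $S^D$ is $|K|_D=\operatorname{colim}_{\Delta[n]\to K}\Delta^n$.

For germs of non-negative smooth functions, say that $a$ *divides* $b$ if $b=ac$ for a non-negative smooth germ $c$. A finite family of germs is a *chain* if it can be ordered so that each member divides the next. A positive germ divides every germ.

**Lemma 6.**

1. *A map $x=(x_0,\dots,x_n):U\to\Delta^n$ is a plot if and only if the $x_i$ are smooth and their germs at each point form a chain.*
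2. *Affine maps between simplices are smooth.*
3. *A map from $\Delta^n$ to a topological space is continuous if its composites with all plots are continuous.*

*Proof.* (1) For $n\le1$ the chain condition is automatic, since at each point some coordinate is positive. Let $n\ge2$ and argue by induction. The coordinates of $\varphi_i(y,t)$ are $1-t>0$ and the $ty_j$. They form a chain if the $y_j$ do.

Conversely, suppose that the germs form a chain beginning with $x_i,x_j$. Then $x_i$ divides $\sum_kx_k=1$, so $x_i>0$. Multiplying successive quotients, write $x_k=x_jg_k$ for $k\ne i$, where $g_j=1$ and the $g_k$ form a chain. Put $g=\sum_{k\ne i}g_k\ge1$. Near the given point, $y=(g_k/g)_{k\ne i}$ is a plot of $\Delta^{n-1}$ by induction, and $x=\varphi_i(y,1-x_i)$.

(2) Each coordinate of an affine image of a plot $x$ has the form $\sum a_ix_i$ with constants $a_i\ge0$. Its germ is either zero or a positive germ times the first $x_i$ in the chain with $a_i>0$. These germs again form a chain.

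(3) Normalize $(1,\ s_1^2,\ s_1^2s_2^2,\ \dots,\ s_1^2\cdots s_n^2)$ to have sum 1, and permute the coordinates in all possible ways. By (1) this gives finitely many plots $\mathbb R^n\to\Delta^n$. Their restrictions to $[0,1]^n$ cover $\Delta^n$, so by compactness they form a topological quotient map. ∎

We use a standard replacement of simplicial sets by ordered simplicial complexes. Given $K$, forget its degeneracies, adjoin degeneracies freely, and subdivide barycentrically twice. The result $PK$ is an ordered simplicial complex. The functor $P$ preserves inclusions and base points. The last-vertex maps and the counit give a natural weak equivalence $PK\to K$; see [RS] and [GJ, III.4].

**Proposition 7.** *For every ordered simplicial complex $L$, the unit $L\to S^D|L|_D$ is a weak equivalence.*

*Proof.* The space $|L|_D$ has the same points as the topological realization $|L|$. Its plots are the maps that are locally plots of a closed simplex. By Lemma 6(3), $T=S^D|L|_D$ is a subcomplex of $S=\operatorname{Sing}|L|$. Since $L\to S$ is a weak equivalence, it suffices to show that $T\subset S$ is one.

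Let $T'\subset T$ and $S'\subset S$ consist of the simplices whose image lies in the open star $U_v=\{x:x_v>0\}$ of some vertex $v$.

*Step 1: $T'\to S'$ is a weak equivalence.* A nonempty finite intersection of the $U_v$ is the open star $U_\sigma$ of a simplex $\sigma$. Contract it to the barycentre $b$ of $\sigma$ by
$$(x,s)\mapsto sx+(1-s)b,\qquad s\in[0,1].$$
Along a plot, the coordinates indexed by $\sigma$ are positive, and the others are the $sx_j$, which form a chain. So the contraction is smooth by Lemma 6(1).

Since $S^D$ preserves products, $S^DU_\sigma$ is contractible, as is $\operatorname{Sing}U_\sigma$. The gluing lemma, by induction on finite unions and then a filtered colimit, shows that $T'=\bigcup S^DU_v\to\bigcup\operatorname{Sing}U_v=S'$ is a weak equivalence.

*Step 2: $T'\to T$ and $S'\to S$ are weak equivalences.* This is the usual small-simplices argument. It uses only closure under precomposition with affine maps, which holds for $T$ by Lemma 6(2). We give it for $T$.

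Apply $P$ to the pair $(T,T')$ and use compactness. Any map $(D^m,\partial D^m)\to(|T|,|T'|)$ then factors, up to homotopy of pairs, through the realization of a map $f:(N,N')\to(T,T')$ from a pair of finite ordered complexes. Let $\bar f:|N|\to|L|$ be the corresponding continuous map. Choose an iterated barycentric subdivision $N_k$ such that $\bar f$ sends each of its simplices into some $U_v$. The iterated last-vertex map $\ell:(N_k,N'_k)\to(N,N')$ realizes to a homotopy equivalence of pairs.

Send the vertices $(w,0)$ and $(w,1)$ of $N_k\times\Delta[1]$ to the points $\ell(w)$ and $w$ of $|N|$. The vertices of any simplex then land in one closed simplex of $N$. Extend affinely and compose with $\bar f$. This defines a homotopy $N_k\times\Delta[1]\to T$ from $f\ell$ to a map into $T'$, and it keeps $N'_k$ in $T'$. Thus every map $(D^m,\partial D^m)\to(|T|,|T'|)$ deforms into $|T'|$, as required. ∎

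**Proof of the Theorem.** For a pointed simplicial set $K$, put $QK=|PK|_D$. Proposition 7 gives natural pointed weak equivalences
$$K\longleftarrow PK\longrightarrow S^DQK.$$
In particular, $Q$ preserves weak equivalences. For a pointed diffeological space $V$, the map $QS^DV\to V$ adjoint to $PS^DV\to S^DV$ is a weak equivalence by two-out-of-three.

Hence $Q$ and $S^D$ induce inverse equivalences between $\mathrm{Ho}(\mathsf{sSet}_*)$ and $\mathrm{Ho}(\mathsf{Diff}_*)$. By definition, these match the fibrewise rational objects of finite type. Composing with Proposition 5 proves the Theorem. ∎

*Remark.* Our equivalence sends $E$ to $|P\langle E\rangle|_D$. Since $|-|_D$ is left Quillen for Kihara's model structure [K2, §2], it is naturally isomorphic to Kuribayashi's functor $E\mapsto|\langle E\rangle|_D$. The proof above does not use this identification.
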